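\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[english]{babel}
\usepackage{booktabs}
\usepackage{titling}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Quantum Cotangent Models of Nilpotent Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\bD}{\mathbb D}
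\newcommand{\g}{\mathfrak g}
\newcommand{\aff}{\mathrm{aff}}

\begin{document}
\setlength{\droptitle}{-6em}
\maketitle
\vspace{-5em}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. We determine which nilpotent
orbits support a primitive quotient of $U(\g)$ that is isomorphic, as an
abstract algebra, to the ring of differential operators on a quasi-affine
variety with arbitrary singularities. Apart from one orbit in
$\mathfrak{so}_5$, which we leave open, they are exactly the orbits in the
examples found by Levasseur, Smith, Stafford, and Joseph in 1988--89.
No nonzero orbit occurs in type $F_4$ or $E_8$, and the minimal orbit does not
occur in type $G_2$. In these three types the quotient by the Joseph ideal is
instead a ring of twisted differential operators.
\end{abstract}

\section{Introduction.}\label{sec:introduction}

Let $Z$ be an irreducible quasi-affine complex variety, not necessarily
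normal, and let $\DD(Z)$ be its ring of global differential operators in the
sense of Grothendieck. Let $\g$ be a complex simple Lie algebra. The associated
variety of a primitive ideal $I\subset U(\g)$ is the closure of a nilpotent
orbit $\OO_I$. We write $\mult(I)$ for the length of $\gr(U(\g)/I)$ at the
generic point of this closure.

We say that a nilpotent orbit $\OO$ has a \emph{quantum cotangent model} if
there are a primitive ideal $I$ with $\OO_I=\OO$, a variety $Z$ as above, and an
isomorphism of $\C$-algebras
\[
U(\g)/I\cong\DD(Z).
\]
The isomorphism need not respect any filtration or group action.

\begin{theorem}\label{thm:classification}
Let $\OO$ be a nonzero nilpotent orbit in a complex simple Lie algebra, other
than the subregular orbit of $\mathfrak{so}_5$. Then $\OO$ has a quantum
cotangent model if and only if it is listed below.
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
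\toprule
\text{type}&\text{orbits}&\text{range}\\
\midrule
A_{n-1}&(2^r,1^{n-2r})&1\leq r\leq\lfloor(n-2)/2\rfloor\\[2pt]
B_n&(2^2,1^{2n-3})&n\geq3\\[2pt]
C_n&(2^r,1^{2n-2r})&1\leq r\leq n-1\\[2pt]
D_n&(2^{2r},1^{2n-4r})&1\leq r\leq\lfloor(n-2)/2\rfloor,\quad n\geq4\\[2pt]
E_6&A_1&\\[2pt]
E_7&A_1,\ 2A_1&\\[2pt]
G_2&\widetilde A_1&\\
\bottomrule
\end{array}
\]
Orbits are labeled by partitions or by Bala--Carter labels. In particular,
types $F_4$ and $E_8$ do not occur.
\end{theorem}

The existence part is classical. Levasseur, Smith, and Stafford \cite{LSS}
realized the quotient by the Joseph ideal as a ring $\DD(Z)$ in types $B$, $C$,
$D$, $E_6$, and $E_7$. Levasseur and Stafford \cite{LSt} treated the
determinantal varieties. Joseph \cite[Theorem 4.5]{Joseph88} gave a uniform
proof for the first six rows, and the last row is due to Levasseur and Smith
\cite{LSm}. All these constructions use a parabolic subalgebra with abelian
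nilradical (of $\mathfrak{so}_7$, in the last row). They leave open whether there
are examples of any other kind, notably for the Joseph ideal in types $G_2$,
$F_4$, and $E_8$. Our contribution is the converse. For the excluded orbit of
$\mathfrak{so}_5$ we prove only that an example would have $\mult(I)=2$.

The commutative form of the problem has been solved recently. Write
$V^{\aff}=\Spec\Gamma(V,\OO_V)$. Jia
\cite[Theorems 1.1, 5.1, and 5.2]{Jia2}, extending \cite{Jia1}, proved the
implication
\begin{equation}\label{eq:Jia}
\begin{gathered}
\overline\OO\cong(T^*X)^{\aff}\text{ with $X$ smooth and quasi-affine}\\
\Longrightarrow\quad\OO\text{ is in the first six rows of the table.}
\end{gathered}
\end{equation}
The reverse implication is due to Fu and Liu \cite{FuLiu} and, for $2A_1$ in
$E_7$, to Jia \cite{Jia3}. Theorem \ref{thm:classification} does not follow by
taking associated graded rings. The two natural filtrations on
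$U(\g)/I\cong\DD(Z)$ may be unrelated, and the ring of symbols of $\DD(Z)$ need
not be finitely generated. The row $G_2$ shows that the answers in fact differ.
The link between the two problems is the following result.

\begin{theorem}\label{thm:dequantization}
Suppose that $U(\g)/I\cong\DD(Z)$ and $\OO_I\neq0$. Then there are a connected
\'etale cover $\widetilde\OO\to\OO_I$ of degree $\mult(I)$, a smooth quasi-affine
variety $X$, and a Poisson isomorphism
\[
\widetilde\OO^{\aff}\cong(T^*X)^{\aff}.
\]
\end{theorem}

We prove it by passing to centers modulo large primes. This idea comes from
Belov-Kanel and Kontsevich \cite{BKK} and Tsuchimoto \cite{Tsuchimoto}, and it was
applied to enveloping algebras by Premet \cite{Premet10} and Tikaradze
\cite{Tikaradze}. The difficulty here is that, for singular $Z$, the formation
of $\DD(Z)$ does not commute with reduction modulo $p$. We get around this with
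a finite complex of modules that records the extension of operators across
codimension two.

In the three types not reached by \cite{LSS}, there is a model once a twist is
allowed. A \emph{twisted cotangent bundle} over $X$ is a symplectic variety over
$X$ that is isomorphic to $T^*X$ Zariski locally on $X$. A \emph{sheaf of twisted
differential operators} is a sheaf of algebras containing $\OO_X$ that is locally
isomorphic to $\DD_X$ by isomorphisms fixing $\OO_X$.

\begin{theorem}\label{thm:twisted}
Suppose that $\g$ is not of type $A$ or $C$. Let $J$ be the Joseph ideal, let
$2d=\dim\OO_{\min}$, and put $X=(\mathbb A^2\setminus0)\times\mathbb A^{d-2}$.
There are a twisted cotangent bundle $M$ over $X$ and a sheaf $\DD'$ of twisted
differential operators on $X$ with
\[
\overline\OO_{\min}\cong M^{\aff},
\qquad
U(\g)/J\cong\Gamma(X,\DD').
\]
In types $G_2$, $F_4$, and $E_8$, the algebra $U(\g)/J$ is not isomorphic to
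$\DD(Z)$ for any $Z$.
\end{theorem}

The two charts used to prove this are Joseph's realization by differential
operators \cite{Joseph74} and its translate by a simple reflection. They are the
algebraic counterpart of the model of the minimal representation due to Kazhdan
and Savin \cite{KS}.

\section{Differential operators modulo $p$.}\label{sec:modp}

In this section and the next we fix an identification
\[
\cA=U(\g)/I=\DD(Z),
\]
and put $\OO=\OO_I$ and $d=\dim Z$. Let $\nu:\widetilde Z\to Z$ be the
normalization, and let $X$ be the smooth locus of $\widetilde Z$. It is
quasi-affine. Choose nonzero $f_1,\ldots,f_r\in\Gamma(X,\OO_X)$ such that the sets
$X_i=\{f_i\neq0\}$ are affine and cover $X$.

Choose also $0\neq c\in\Gamma(Z,\OO_Z)$ with
$c\,\nu_*\OO_{\widetilde Z}\subset\OO_Z$, such that $X^\circ=\{c\neq0\}$ is affine,
lies in every $X_i$, and has \'etale coordinates $q_1,\ldots,q_d$. Let
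$\partial_1,\ldots,\partial_d$ be the dual vector fields. We work inside
\[
\bD=\DD(X^\circ)=\cA[c^{-1}].
\]
Define
\[
\cM_i=\{P\in\bD:P(\OO_{Z,\nu(x)})\subset\OO_{X,x}\text{ for all }x\in X_i\},
\qquad
\cM=\bigcap_i\cM_i.
\]
Then $\cM_i$ is a $(\DD(X_i),\cA)$-bimodule. The intersection $\cM$ contains $\cA$
and is a $(\DD(X),\cA)$-bimodule.

\begin{lemma}\label{lem:bimodule}
\begin{enumerate}
\item We have $\DD(X_i)\subset\cM_i\subset\DD(X_i)c^{-1}$, and $\cM_i$ is finitely
generated over $\DD(X_i)$.
\item The right $\cA$-module $\cM$ is finitely generated, and
$\cM_i=\bigcup_kf_i^{-k}\cM$.
\item The truncated Koszul complex for left multiplication by $f_1,\ldots,f_r$,
\begin{equation}\label{eq:koszul}
0\longrightarrow\cM\longrightarrow\cM^{r}\longrightarrow\cM^{\binom r2},
\end{equation}
is an exact sequence of right $\cA$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inclusion is clear. For $P\in\cM_i$ and $x\in X_i$, the operator $Pc$
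maps $(\nu_*\OO_{\widetilde Z})_{\nu(x)}$ into its localization $\OO_{X,x}$. It
therefore preserves $\OO_{X,x}$, so $Pc\in\DD(X_i)$. Finite generation follows
because $\DD(X_i)$ is Noetherian.

(2) The complement of $X$ in $\widetilde Z$ has codimension at least two. Hence
each $P\in\cM$ maps $\OO_Z$ into $\nu_*\OO_{\widetilde Z}$, and $c\cM\subset\cA$.
So $\cM$ is isomorphic to a right ideal of the Noetherian ring $\cA$. The
elements of order at most $k$ in $\cM_i$ and $\cM$ are the sections, over $X_i$ and
$X$, of the coherent sheaf $\mathcal Hom(\nu^*\mathcal P^k_Z,\OO_X)$, where
$\mathcal P^k_Z$ is the sheaf of principal parts. This gives the second
assertion.

(3) The $f_i$ are invertible in $\bD$, so the first map is injective. If
$P_1,\ldots,P_r\in\cM$ satisfy $f_iP_j=f_jP_i$, then $f_i^{-1}P_i$ is independent
of $i$ and lies in $\bigcap_i\cM_i=\cM$.
\end{proof}

Fix a Chevalley basis of $\g$. Choose a finitely generated subring
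$\Lambda\subset\C$ over which $X$, the $f_i$, $c$, the $q_j$, and the images of the
basis in $\bD$ are defined. We may assume that $X_\Lambda$ is smooth with
geometrically integral fibers. Over $\Lambda$ and over $\Fp$, the symbol $\DD$
denotes \emph{crystalline} differential operators, that is, the enveloping algebra
of the tangent Lie algebroid.

Let $\cA_\Lambda$ be the image of $U(\g_\Lambda)$ in $\bD_\Lambda$. Let
$\cM_\Lambda$ be the right $\cA_\Lambda$-module spanned by a finite generating set
of $\cM$ that contains $1$, and put
$\cM_{i,\Lambda}=\bigcup_kf_i^{-k}\cM_\Lambda$. A subscript $p$ denotes base change
along a homomorphism $\Lambda\to\mathbb Z_p\to\Fp$.

\begin{lemma}\label{lem:reduction}
After enlarging $\Lambda$, there are homomorphisms $\Lambda\to\mathbb Z_p$, for
infinitely many primes $p$, with the following properties.
\begin{enumerate}
\item The natural maps give inclusions
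$\cA_p\subset\cM_p\subset\cM_{i,p}\subset\bD_p$, and $\cM_p=\bigcap_i\cM_{i,p}$.
\item The module $\cM_p$ is finitely generated over $\cA_p$. The module $\cM_{i,p}$
contains $\DD(X_{i,p})$ and is finitely generated over it.
\item We have $c\in\cA_p$, and $\bD_p$ is generated by $\cA_p$ and $c^{-1}$.
\item For the PBW filtration, $\gr\cA_p$ has the Hilbert function of $\gr\cA$, and
its support is $\overline\OO_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the following conditions is a consequence of finitely many identities in
$\bD$, and so holds once $\Lambda$ is large enough.
\begin{itemize}
\item $c\in\cA_\Lambda$, and $\cA_\Lambda$ and $c^{-1}$ generate $\bD_\Lambda$.
\item $\cM_\Lambda\subset\bD_\Lambda$ and $f_i\cM_\Lambda\subset\cM_\Lambda$.
\item $\cM_{i,\Lambda}$ is a $\DD(X_{i,\Lambda})$-module.
\item $\cM_{i,\Lambda}$ is a finitely generated submodule of
$\DD(X_{i,\Lambda})c^{-1}$.
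\end{itemize}
For the third, it suffices to apply generators of $\DD(X_{i,\Lambda})$ to generators
of $\cM_\Lambda$. For the fourth, take a finite generating set of $\cM_i$ containing
the generators of $\cM_\Lambda$. We arrange that it lies in $\cM_{i,\Lambda}$ and in
$\DD(X_{i,\Lambda})c^{-1}$, and that its $\DD(X_{i,\Lambda})$-span is stable under
right multiplication by the Chevalley basis. That span is then $\cM_{i,\Lambda}$.

A finitely generated module over $U(\g_\Lambda)$ or $\DD(X_{i,\Lambda})$ becomes
$\Lambda$-free after one element of $\Lambda$ is inverted. This follows from generic
freeness applied to an associated graded module. We may therefore assume that the
following modules are free:
\begin{itemize}
\item $\gr\cA_\Lambda$ and $\cM_\Lambda/\cA_\Lambda$;
\item the quotients $\DD(X_{i,\Lambda})c^{-1}/\cM_{i,\Lambda}$;
\item the terms, the cohomology, and the cokernels of \eqref{eq:koszul} over
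$\Lambda$.
\end{itemize}
We may also assume that the support of $\gr\cA_\Lambda$ has fibers
$\overline\OO_p$. By Cassels' embedding theorem \cite{Cassels}, $\Lambda$ embeds in
$\mathbb Z_p$ for infinitely many $p$.

Now (2), (3), and (4) hold, and we have $\cA_p\subset\cM_p$ and
$\cM_{i,p}\subset\bD_p$. Moreover, \eqref{eq:koszul} stays exact modulo $p$.
Exactness at the first term shows that $\cM_p$ embeds in $\prod_i\cM_{i,p}$, and
hence in $\bD_p$. Suppose that $P$ lies in every $\cM_{i,p}$ but not in $\cM_p$.
After multiplying by a monomial in the $f_i$, we may assume that $P\notin\cM_p$ and
that $f_iP\in\cM_p$ for all $i$. This contradicts exactness at the second term.
\end{proof}

We recall two standard facts about centers. Let $V$ be a smooth irreducible affine
$\Fp$-variety of dimension $d$. Then $\DD(V)$ is a domain, projective of rank
$p^{2d}$ over its center, and the center is identified with $\Fp[T^*V]$ \cite{BMR}.
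In \'etale coordinates, the function with coefficients $u_\alpha$ corresponds to
\begin{equation}\label{eq:center}
\sum_\alpha u_\alpha^p\,\partial^{p\alpha}.
\end{equation}
Similarly, the map $x\mapsto\xi_p(x)=x^p-x^{[p]}$ embeds $\Fp[\g^*]$ in the center
of $U(\g_p)$, and $U(\g_p)$ is finite over the image.

Both algebras lift to $\mathbb Z_p$. Their centers therefore carry the bracket
\[
\{a,b\}=-\tfrac1p[\tilde a,\tilde b]\bmod p,
\]
where $\tilde a$ and $\tilde b$ are lifts. This is the canonical bracket on
$\Fp[T^*V]$ \cite{BKK}, and it restricts to the Lie--Poisson bracket on $\Fp[\g^*]$
\cite{KR}.

\begin{proposition}\label{prop:moment}
The images of the elements $\xi_p(x)$ in $\bD_p$ define a Poisson morphism
\[
\xi_p:T^*X_p\longrightarrow\g_p^*.
\]
The ring $\Fp[T^*X_p]$ is a finite $\Fp[\g^*]$-module.
\end{proposition}

\begin{proof}
The image of $\xi_p(x)$ commutes with $\cA_p$. By Lemma \ref{lem:reduction}(3), it is
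central in $\bD_p$, so it is a function on $T^*X_p^\circ$. Multiplication by it
preserves $\cM_{i,p}$, which is a nonzero, torsion-free, finite
$\Fp[T^*X_{i,p}]$-module. Thus the function is integral over the normal ring
$\Fp[T^*X_{i,p}]$, and belongs to it. This defines $\xi_p$ on all of $T^*X_p$. It is
Poisson because $U(\g_p)\to\bD_p$ lifts to $\mathbb Z_p$.

Finally, Lemma \ref{lem:reduction} gives
\[
\Fp[T^*X_p]=\bigcap_i\Fp[T^*X_{i,p}]\subset\bigcap_i\cM_{i,p}=\cM_p.
\]
The module $\cM_p$ is finite over $U(\g_p)$, and hence over $\Fp[\g^*]$.
\end{proof}

\begin{lemma}\label{lem:bounded}
After a further enlargement of $\Lambda$, there is a finitely generated
$\Lambda$-submodule of $\Lambda[T^*X^\circ]$ whose reduction contains all the
coordinates of $\xi_p$, for every $p$.
\end{lemma}

\begin{proof}
Let $\overline X$ be the normalization of a projective closure of $X^\circ$, and let
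$H$ be the hyperplane section at infinity. We may assume that $\overline X_\Lambda$
has normal fibers. There is a constant $C$, independent of $p$ and $j$, such that
each $\partial_k$ maps $\Gamma(\OO(jH))$ into $\Gamma(\OO((j+C)H))$.

Choose $a$ such that every element $x$ of the Chevalley basis acts as an operator of
order at most $a$, with coefficients in $\Gamma(\OO(aH))$. By the Leibniz rule,
$x^p-x^{[p]}$ has order at most $ap$, and its coefficients lie in
$\Gamma(\OO(pbH))$ with $b=a(C+1)$. Write it in the form \eqref{eq:center}. Then
$|\alpha|\leq a$, and $u_\alpha\in\Gamma(\overline X_p,\OO(bH))$ by normality. After
inverting one element of $\Lambda$, this space is the reduction of
$\Gamma(\overline X_\Lambda,\OO(bH))$.
\end{proof}

\section{The cotangent model.}\label{sec:model}

We now return to characteristic zero.

\begin{proof}[Proof of Theorem \ref{thm:dequantization}]
Choose a nonprincipal ultrafilter on our set of primes, and let $K$ be the
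ultraproduct of the fields $\overline{\mathbb F}_p$. It is algebraically closed, of
characteristic zero, and has the cardinality of the continuum. So $K\cong\C$. From
now on $X$ denotes the base change of $X_\Lambda$ to $K$. The Lie algebra $\g$ and its
nilpotent orbits are defined over $\mathbb Q$, so they are unaffected.

By Lemma \ref{lem:bounded}, the $\xi_p$ define a Poisson morphism
$\xi:T^*X^\circ\to\g^*$ over $K$. Any finitely generated subring of $K$ maps to
$\overline{\mathbb F}_p$ for almost all $p$, in the sense of the ultrafilter. Under
these maps $\xi$ specializes to $\xi_p$, and a given nonzero element stays nonzero
for almost all $p$. Hence any property of $\xi$ that spreads out holds for almost
all $\xi_p$.

A pole of $\xi$ along a divisor of $T^*X$ would spread out. So $\xi$ is regular on
$T^*X$. In the same way, Proposition \ref{prop:moment} shows that $\xi$ is generically
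finite onto the closure $V$ of its image. Let $Y$ be the normalization of $V$ in
$K(T^*X)$, and let $m$ be the degree of $Y\to V$.

For almost all $p$, the reduction $Y_p$ is the normalization of $V_p$ in the function
field of $T^*X_p$. By Proposition \ref{prop:moment}, this is $(T^*X_p)^{\aff}$. Since
$T^*X_p$ is smooth and quasi-affine, it is open in $Y_p$ with complement of
codimension at least two. The same is therefore true of $T^*X\to Y$. Thus
\[
Y=(T^*X)^{\aff}.
\]

The ideal of $V$ is Poisson, so $V$ is stable under the adjoint group $G$. Its Poisson
structure has generic rank $2d=\dim V$. Hence $V$ is the closure of a coadjoint orbit
$\OO'$ of dimension $2d$. Let $\widetilde\OO\subset Y$ be the inverse image of $\OO'$.
On $T^*X\cap\widetilde\OO$, the map $\xi$ is a Poisson map between symplectic
varieties of equal dimension, so it is \'etale. By purity of the branch locus,
$\widetilde\OO\to\OO'$ is an \'etale cover of degree $m$. The boundary of $\OO'$ has
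codimension at least two, so $Y=\widetilde\OO^{\aff}$.

We claim that $\OO'$ is nilpotent. The Liouville form on $T^*X\cap\widetilde\OO$
extends to $\widetilde\OO$. Taking its trace and then applying the Reynolds operator,
we find a $G$-invariant primitive of the Kirillov--Kostant form on $\OO'$. Identify
$\g^*$ with $\g$, and fix $x\in\OO'$. The primitive is given by an element
$z\in\g_x^\perp=[\g,x]$, and $x\pm z$ is orthogonal to $[\g,\g]=\g$ for one choice of
sign. Hence $x\in[\g,x]$, and $x$ is nilpotent.

It remains to identify $\OO'$ and $m$. If a homogeneous polynomial $F$ over $\Fp$
vanishes on $\OO'_p$, then $F(\xi_p)=0$ in $\cA_p$. The PBW symbol of $F(\xi_p)$ is
$F^p$. By Lemma \ref{lem:reduction}(4), it follows that
$\overline\OO\subset\overline{\OO'}$.

Next, $\cA_p$ is a domain and a finite module over $\Fp[V_p]$. Tensoring with the
function field of $V_p$ gives a division ring. By Lemma \ref{lem:reduction}(3), this is
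the division ring of fractions of $\bD_p$. So $\cA_p$ has rank $mp^{2d}$ over
$\Fp[V_p]$. Give the linear functions on $V_p$ degree $p$. Then the PBW filtration
$F_\bullet\cA_p$ is a good filtration over $\Fp[V_p]$, and as $n\to\infty$,
\[
\dim F_n\cA_p\sim mp^{2d}\cdot\deg\overline{\OO'}\cdot\frac{(n/p)^{2d}}{(2d)!}
=m\cdot\deg\overline{\OO'}\cdot\frac{n^{2d}}{(2d)!}.
\]
On the other hand, Lemma \ref{lem:reduction}(4) gives
\[
\dim F_n\cA_p=\dim F_n\cA\sim
\mult(I)\cdot\deg\overline\OO\cdot\frac{n^{\dim\OO}}{(\dim\OO)!}.
\]
Hence $\dim\OO=2d$. Therefore $\OO=\OO'$ and $m=\mult(I)$.
\end{proof}

\section{Fiber dilation on nilpotent covers.}\label{sec:covers}

We call a nonzero nilpotent orbit \emph{cominuscule} if it meets the nilradical of a
parabolic subalgebra whose nilradical is abelian. These orbits are as follows.
\[
\begin{array}{c@{\qquad}l@{\qquad\qquad}c@{\qquad}l}
\toprule
\text{type}&\text{orbits}&\text{type}&\text{orbits}\\
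\midrule
A_{n-1}&(2^r,1^{n-2r})&D_n&(2^{2r},1^{2n-4r}),\ (3,1^{2n-3})\\[2pt]
B_n&(2^2,1^{2n-3}),\ (3,1^{2n-2})&E_6&A_1,\ 2A_1\\[2pt]
C_n&(2^r,1^{2n-2r})&E_7&A_1,\ 2A_1,\ (3A_1)''\\
\bottomrule
\end{array}
\]
There are none in types $G_2$, $F_4$, and $E_8$. Elements of these orbits satisfy
$(\ad x)^3=0$, so their closures are normal \cite{Hesselink}.

Let $\widetilde\OO$ be a connected cover of a nonzero nilpotent orbit $\OO\subset\g$.
Put $R=\C[\widetilde\OO]$ and $Y=\Spec R$. We use the following results of Brylinski
and Kostant \cite{BK}.

The ring $R$ has a grading $R=\bigoplus_{k\geq0}R[k]$ with $R[0]=\C$ and
$\g\subset R[2]$, and the bracket has degree $-2$. We have $R[1]=0$ unless
$\widetilde\OO$ is the double cover of the minimal orbit of $\mathfrak{sp}_{2n}$. The
Lie algebra $\g'=R[2]$ is simple. The map $Y\to\g'^*\cong\g'$ is finite onto the
closure of a nilpotent orbit $\OO'$.

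If $\g'\neq\g$, then $\OO$ is a shared orbit. This means that its universal cover is an
open subset of the minimal orbit of a larger simple Lie algebra $\g''$. In that case
$\g'$ is the fixed subalgebra of $\pi_1(\widetilde\OO)\subset\pi_1(\OO)$ in $\g''$. The
shared orbits that are not cominuscule are listed below.
\begin{equation}\label{eq:shared}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
\g&\OO&\dim\OO&\pi_1(\OO)&\g''\\
\midrule
A_2&(3)&6&\mathbb Z/3&G_2\\
B_4&(2^4,1)&16&\mathbb Z/2&F_4\\
D_4&(3,2^2,1)&16&(\mathbb Z/2)^2&F_4\\
F_4&\widetilde A_1&22&\mathbb Z/2&E_6\\
G_2&\widetilde A_1&8&1&B_3\\
G_2&G_2(a_1)&10&S_3&D_4\\
\bottomrule
\end{array}
\end{equation}

The next proof adapts Jia's method of fiber dilation \cite{Jia1,Jia2}. Here the Poisson
bracket takes the place of his analysis of projective automorphisms.

\begin{proposition}\label{prop:cominuscule}
Suppose that $R[1]=0$ and that there is a Poisson isomorphism $Y\cong(T^*X)^{\aff}$
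with $X$ smooth and quasi-affine. Then $\OO'$ is a cominuscule orbit of $\g'$.
\end{proposition}

\begin{proof}
Put $d=\dim X$, and set
\[
\mathfrak m=\bigoplus_{k\geq2}R[k],
\qquad
\mathfrak n=\bigoplus_{k\geq3}R[k].
\]
Both ideals are determined by the Poisson structure. Indeed, a point with Poisson
maximal ideal lies over $0\in\g^*$, so it is the vertex, whose ideal is $\mathfrak m$.
Also, $\mathfrak n/\mathfrak m^2$ is the radical of the Lie algebra
$\mathfrak m/\mathfrak m^2$.

Let $R=\bigoplus_{j\geq0}R_j$ be the grading by degree along the fibers of $T^*X$. The
corresponding $\Gm$-action rescales the bracket, so it preserves $\mathfrak m$ and
$\mathfrak n$. We obtain a decomposition of $\g'=\mathfrak m/\mathfrak n$ with
\[
\g'=\bigoplus_{j\geq0}\g'_j,
\qquad
[\g'_i,\g'_j]\subset\g'_{i+j-1}.
\]
After a shift by one this is a Lie algebra grading. The Killing form therefore pairs
$\g'_j$ with $\g'_{2-j}$. Hence $\g'=\g'_0\oplus\g'_1\oplus\g'_2$, and $\g'_2$ is either
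zero or the abelian nilradical of a parabolic subalgebra.

The ideal $R_{>0}$ defines the subvariety $X^{\aff}\subset Y$. It is irreducible of
dimension $d$, and it contains the vertex because the vertex is fixed by $\Gm$. Take
the lowest components of the elements of $R_{>0}$ with respect to the grading
$R[\bullet]$. They define a weighted tangent cone $C\subset Y$ of dimension $d$.

Every nonzero element of $\g'_1\oplus\g'_2$ is such a lowest component. So the image of
$C$ in $\g'$ lies in the orthogonal complement of $\g'_1\oplus\g'_2$, which is $\g'_2$.
Since $Y\to\g'$ is finite,
\[
\dim\bigl(\overline{\OO'}\cap\g'_2\bigr)\geq d=\tfrac12\dim\OO'.
\]
A nilpotent orbit meets the nilradical of a Borel subalgebra in half its own dimension
\cite{Spaltenstein}. Thus the boundary of $\OO'$ meets $\g'_2$ in dimension less than
$d$. It follows that $\OO'$ itself meets $\g'_2$.
\end{proof}

\section{Classification.}\label{sec:classification}

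\subsection{Multiplicities}

Some of the covers permitted by Proposition \ref{prop:cominuscule} are ruled out by their
degree. Let $e\in\OO$, let $Q$ be the centralizer of an $\mathfrak{sl}_2$-triple through
$e$, and let $\mathfrak q$ be its Lie algebra. Let $\mathcal W$ be the finite $W$-algebra
of $e$.

The group $Q$ acts on $\mathcal W$, and $\mathfrak q$ acts by inner derivations. The
algebra $\mathcal W$ is generated by a $Q$-submodule isomorphic to $\g_e$. Its quotient
by any central character has as associated graded ring the ring of functions on the
nilpotent part of the Slodowy slice \cite{Premet02,Premet07}.

By Losev's theorem \cite{Losev}, a primitive ideal $I$ with $\OO_I=\OO$ corresponds to one
$Q$-orbit $\{N_1,\ldots,N_s\}$ of simple finite-dimensional $\mathcal W$-modules. These
have the central character of $I$, and
\begin{equation}\label{eq:losev}
\mult(I)=s\,(\dim N_1)^2.
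\end{equation}

\begin{lemma}\label{lem:multiplicity}
Let $I$ be a primitive ideal with $\OO_I=\OO$.
\begin{enumerate}
\item If $(\g_e)^{\mathfrak q}=\C e$, then $\mult(I)\neq2$.
\item If $\OO=G_2(a_1)$, then $\mult(I)\neq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:losev}, multiplicity $2$ or $6$ would give a $Q$-orbit of that many
one-dimensional representations of $\mathcal W$.

(1) A one-dimensional representation is killed by inner derivations. So it vanishes on the
nontrivial $\mathfrak q$-submodules of the generating space. It is therefore determined by
its value on the generator corresponding to $e$. This generator is fixed by $Q$, so the
representation is fixed by $Q$.

(2) The nilpotent part of the slice is a surface $\{F=0\}\subset\C^3$ with a singularity of
type $D_4$. The Poisson brackets of the coordinates are the partial derivatives of $F$, up to
nonzero scalars. They generate an ideal of codimension four. Hence the largest commutative
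quotient of $\mathcal W$ with a given central character has dimension at most four. It cannot
have six one-dimensional representations.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The orbits in the first six rows have quantum cotangent models by \cite{LSS,LSt,Joseph88}.
The variety $Z$ is the intersection of $\overline\OO$ with a suitable abelian nilradical. For
the last row, $U(\g)$ maps onto the quotient of $U(\mathfrak{so}_7)$ by its Joseph ideal
\cite{LSm}, which is a ring $\DD(Z)$ by \cite{LSS}.

Conversely, suppose that $U(\g)/I\cong\DD(Z)$ and $\OO_I=\OO$. Theorem
\ref{thm:dequantization} gives a cover $\widetilde\OO\to\OO$ of degree $m=\mult(I)$, such that
$Y=\widetilde\OO^{\aff}$ is Poisson isomorphic to $(T^*X)^{\aff}$.

Assume first that $\OO$ is cominuscule. If $m=1$, then $Y=\overline\OO$ by normality, and
$\OO$ is in the table by \eqref{eq:Jia}. Suppose that $m>1$ and that $\OO$ is not in the table.
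Then $\OO$ is not simply connected. By \cite[Sections 6.1 and 8.4]{CM}, it is one of the
following orbits, each with fundamental group $\mathbb Z/2$. Here we use that the subregular
orbit of $\mathfrak{so}_5\cong\mathfrak{sp}_4$ has been excluded.
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
\g&\OO&\mathfrak q&\g_e/(\mathfrak q\oplus\C e)\\
\midrule
\mathfrak{sl}_{2r}&(2^r)&\mathfrak{sl}_r&\mathfrak{sl}_r\\
\mathfrak{so}_{k+3},\ k\geq4&(3,1^k)&\mathfrak{so}_k&\C^k\\
\mathfrak{sp}_{2n},\ n\geq3&(2^n)&\mathfrak{so}_n&\operatorname{Sym}^2_0\C^n\\
\mathfrak{so}_{4r},\ r\geq2&(2^{2r})&\mathfrak{sp}_{2r}&\Lambda^2_0\C^{2r}\\
\mathfrak e_7&(3A_1)''&\mathfrak f_4&\C^{26}\\
\bottomrule
\end{array}
\]
Thus $m=2$. In each row $(\g_e)^{\mathfrak q}=\C e$, which contradicts Lemma
\ref{lem:multiplicity}(1).

Assume next that $\OO$ is not cominuscule. Then $R[1]=0$, and $\OO'$ is cominuscule by
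Proposition \ref{prop:cominuscule}. Hence $\g'\neq\g$, and $\OO$ occurs in
\eqref{eq:shared}. We go through the rows.

In the first three rows, either $\g'$ is of type $G_2$ or $F_4$, or $\g'$ is of type $B_4$ and
$\dim\OO'=16$. Types $G_2$ and $F_4$ have no cominuscule orbits, and those of $B_4$ have
dimensions $12$ and $14$. So these rows do not occur.

In the fourth row, $m=2$ and $\mathfrak q=\mathfrak{sl}_4$. As a $\mathfrak q$-module,
\[
\g_e=\mathfrak{sl}_4\oplus\C^4\oplus(\C^4)^*\oplus\Lambda^2\C^4\oplus\C e.
\]
This contradicts Lemma \ref{lem:multiplicity}(1).

In the last row, the fixed subalgebra of $\mathbb Z/3$ in $\mathfrak{so}_8$ is already $\g$. So
$m=3$ or $m=6$. The value $m=6$ is excluded by Lemma \ref{lem:multiplicity}(2). If $m=3$, then
$Y$ is the quotient of $\overline\OO_{\min}(\mathfrak{so}_8)$ by a diagram involution. This is the
closure of the orbit $(3,1^4)$ of $\mathfrak{so}_7$, which is excluded by \eqref{eq:Jia}.

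Only the fifth row remains. It is the orbit $\widetilde A_1$ of $G_2$, which is in the table.
\end{proof}

For the subregular orbit of $\mathfrak{so}_5$, the same argument excludes $m=1$. Lemma
\ref{lem:multiplicity} does not apply, because $\mathfrak q=\mathfrak{so}_2$ is abelian.

\section{Twisted models of minimal orbits.}\label{sec:twisted}

Suppose that $\g$ is not of type $A$ or $C$, and put $\cA=U(\g)/J$. We use the known equality
$\gr\cA=\C[\overline\OO_{\min}]$ \cite{GS}, and the normality of this ring.

The highest root $\theta$ is the fundamental weight attached to a long simple root $\beta$. The
coroot $h=\theta^\vee$ defines a grading $\g=\bigoplus_{j=-2}^2\g_j$. The space $\g_2$ is spanned by
$z=e_\theta$, and $\dim\g_1=2d-2$.

Since $\langle\theta,\beta^\vee\rangle=1$, the involution $\gamma\mapsto\theta-\gamma$ on the roots of
$\g_1$ exchanges those with $\langle\gamma,\beta^\vee\rangle\leq0$ and those with
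$\langle\gamma,\beta^\vee\rangle\geq1$. Choose root vectors $x_1,\ldots,x_{d-1}$ of the first kind and
$y_1,\ldots,y_{d-1}$ of the second, with
\[
x_1=e_{\theta-\beta},
\qquad
[y_i,x_j]=\delta_{ij}z,
\qquad
[x_i,x_j]=[y_i,y_j]=0.
\]
Then $\mathfrak a=\langle z,x_1,\ldots,x_{d-1}\rangle$ is an abelian subalgebra of dimension $d$,
consisting of nilpotent elements. We take
\[
X=\{z\neq0\}\cup\{x_1\neq0\}\subset\mathfrak a^*.
\]

\begin{lemma}\label{lem:chart}
Let $X_z=\{z\neq0\}\subset\mathfrak a^*$. There are isomorphisms
\[
\C[\overline\OO_{\min}][z^{-1}]\cong\C[T^*X_z],
\qquad
\cA[z^{-1}]\cong\DD(X_z),
\]
the first of them Poisson, which restrict to the identity on $\C[X_z]$.
\end{lemma}

\begin{proof}
The open set $\{z\neq0\}\subset\overline\OO_{\min}$ is the cone over the big Bruhat cell. The group
$\exp(\g_1\oplus\g_2)\times\Gm$ acts on it simply transitively, with base point $e_{-\theta}$. Computing
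the components in $\g_{-2}$, $\g_{-1}$, and $\C h$ gives
\[
\C[\overline\OO_{\min}][z^{-1}]=\C[z^{\pm1},x_i,y_i,h].
\]
The element $z$ is $\ad$-nilpotent, so the localization $\cA[z^{-1}]$ exists. Give $z^{-1}$ filtration degree
$-1$. On the $\ad h$-eigenspace of weight $j$, the filtration vanishes in degrees below $j/2$. So the
displayed equality implies, by induction on the degree, that $z^{\pm1}$, $x_i$, $y_i$, and $h$ generate
$\cA[z^{-1}]$.

In either algebra, put
\[
\partial_i=z^{-1}y_i,
\qquad
\partial_z=\frac1{2z}\Bigl(h-\sum_ix_i\partial_i\Bigr).
\]
We have $[h,z]=2z$, $[h,x_i]=x_i$, and $[h,\partial_i]=-\partial_i$. It follows that $(\partial_z,z)$ and the
$(\partial_i,x_i)$ are mutually commuting canonical pairs. This proves the first isomorphism. It also gives a
surjection $\DD(X_z)\to\cA[z^{-1}]$, which is injective because $\DD(X_z)$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
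Let $\gamma$ be a root of $\g_1$ with $\langle\gamma,\beta^\vee\rangle<0$. Then $\gamma+\beta$ is a root of
$\g_2$, so $\gamma=\theta-\beta$. Thus the roots of $x_2,\ldots,x_{d-1}$ are orthogonal to $\beta$. A
representative of the reflection $s_\beta$ therefore preserves $\mathfrak a$ and exchanges the lines $\C z$ and
$\C x_1$. It also preserves $\overline\OO_{\min}$ and $J$. Hence Lemma \ref{lem:chart} holds with $x_1$ in place
of $z$.

Let $M$ be the inverse image of $X$ under the projection $\overline\OO_{\min}\to\mathfrak a^*$. The two charts
show that $M$ is a twisted cotangent bundle over $X$. Since $\theta$ is fundamental, $\{z=0\}$ is the cone over the
unique Schubert divisor, and is irreducible. The function $x_1$ is nonzero at its point $e_{\beta-\theta}$. So the
complement of $M$ has codimension two. By normality, $M^{\aff}=\overline\OO_{\min}$.

The elements of $\C[\mathfrak a^*]$ are $\ad$-nilpotent in $\cA$. Ore localization therefore turns $\cA$ into a
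sheaf of algebras on $\mathfrak a^*$. Let $\DD'$ be its restriction to $X$. By the two charts, $\DD'$ is a sheaf of
twisted differential operators, and
\[
\Gamma(X,\DD')=\cA[z^{-1}]\cap\cA[x_1^{-1}].
\]
The pair $z,x_1$ cuts out a subset of codimension two in the normal variety $\overline\OO_{\min}$. So it is a regular
sequence on $\gr\cA$, and hence on $\cA$. The intersection above is therefore $\cA$.

The last assertion follows from Theorem \ref{thm:classification}, since the minimal orbits of $G_2$, $F_4$, and $E_8$
are not in the table.
\end{proof}

\end{document}
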